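\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\rcoef}{\mathcal{R}}
\newcommand{\tcoef}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Av}{Av}
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\begin{center}
{\bf\LARGE Non reflectivity and perfect reflectivity}\\[6pt]
{\bf\LARGE in branched waveguides via standing waves}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.}
We study the Helmholtz equation with Neumann boundary condition in a symmetric 2D waveguide carrying a closed side branch. Chesnel, Nazarov and Pagneux showed that the reflection coefficient $\rcoef$ and the transmission coefficient $\tcoef$ each vanish for infinitely many lengths of the branch. We give a short self-contained proof, for both thin and larger branches. It uses real standing waves, obtained from one Neumann series in a fixed bounded domain. No stability estimate in a growing domain, weighted space or scattering matrix is needed. The method also shows that the assumption of absence of trapped modes can be dropped.

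\section{Introduction}

A closed side branch can make a duct either transparent or opaque to sound, depending on its length. In this article the duct is a 2D waveguide with rigid walls, symmetric about the axis of a vertical branch of width $\ell$ which ends at height $L$. The wavenumber $k$ is so small that only the piston wave propagates in the horizontal leads. Its scattering is described by a reflection coefficient $\rcoef$ and a transmission coefficient $\tcoef$. We look for lengths $L$ giving exactly \textit{non reflectivity} ($\rcoef=0$) or \textit{perfect reflectivity} ($\tcoef=0$).

\medskip\noindent
Exact zeros of scattering coefficients can be produced by perturbing a straight guide \cite{BoNa} or by exploiting the Fano resonance \cite{ShTu,ChNa}; see the lecture notes \cite{Ch}. The result which concerns us is due to Chesnel, Nazarov and Pagneux \cite[Prop.~4.1 and 5.1]{CNP}: if the branch is coupled to the leads and the guide with $L=+\infty$ has no trapped mode, then each of $\rcoef$, $\tcoef$ vanishes for infinitely many $L$. These authors expand the scattering solutions as $L\to+\infty$. They then follow the main terms along circles, using M\"obius transforms and the unitarity and symmetry of limit scattering matrices. The hard step is the justification of the expansions. When no mode propagates in the branch, it rests on a stability estimate, uniform in $L$, taken from \cite[Thm.~5.6.3]{MNP}. When a mode propagates, the reader of \cite{CNP} is referred to the technique of weighted spaces with detached asymptotics. The same asymptotic approach is developed in \cite{ChPa1,ChPa2}, where perfect invisibility, trapped modes and zero transmission without symmetry are obtained.

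\medskip\noindent
If the evanescent modes are neglected at the end of the branch, the phenomenon is classical in microwave engineering. It is covered by the theorems on a {\sf T}-junction with a movable short circuit \cite[Chap.~9]{MDP}, and the correspondence between the standing waves on the two sides of a lossless junction underlies Weissfloch's nodal shift method (see \cite[Chap.~3]{Ma}). Another classical tool is mode matching, which replaces a straight branch by an exact condition on a cross-section. It is applied to finite branches in \cite{DNG} and to resonant transmission in \cite{DeGr}.

\medskip\noindent
We combine these two ideas, and we keep from \cite{CNP} the splitting into even and odd fields as well as the final use of the intermediate value theorem. The simplification comes from the order of the steps. At first we impose the condition at $y=L$ \textit{on the evanescent modes only}. In a fixed bounded domain this is a small perturbation of the limit problem, so a Neumann series solves it. All the oscillation in $L$ then sits in the right-hand side of a real $2\times2$ system. For a thin branch, each of the equations $\rcoef=0$ and $\tcoef=0$ becomes a real equation $\cos(kL-\theta)+o(1)=0$.

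\medskip\noindent
Section \ref{Setting} fixes the notation and expresses $\rcoef$, $\tcoef$ through two standing waves. These are constructed in Section \ref{Standing}. Sections \ref{Thin} and \ref{Wide} treat thin and larger branches, and Section \ref{Conclusion} contains some remarks. The Appendix deals with a degenerate case which occurs for larger branches, and then removes the assumption on trapped modes. The main results, those of \cite{CNP}, are Propositions \ref{ThinBranch} and \ref{WideBranch}.

\section{Setting}\label{Setting}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!15] (-4,0) rectangle (4,1);
\fill[gray!15] (-0.5,1) rectangle (0.5,3.2);
\fill[gray!45] (-2,0) rectangle (2,1);
\fill[gray!45] (-0.5,1) rectangle (0.5,2);
\draw (-4,0)--(4,0);
\draw (-4,1)--(-0.5,1)--(-0.5,3.2)--(0.5,3.2)--(0.5,1)--(4,1);
\draw[very thick,dashed] (-2,0)--(-2,1) (2,0)--(2,1) (-0.5,2)--(0.5,2);
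\draw[fill=white] (-1.1,0.5) ellipse (0.3 and 0.2);
\draw[fill=white] (1.1,0.5) ellipse (0.3 and 0.2);
\node at (0,0.8){$D$};
\node[right] at (0.5,2){\small $y=h$};
\node[right] at (0.5,3.2){\small $y=L$};
\end{tikzpicture}
\caption{The waveguide $\Om_L$, its fixed part $D$ and the three cuts (dashed) forming $\Gamma$.\label{Geometry}}
\end{figure}

Let $\Om_\infty\subset\R^2$ be a connected open set with Lipschitz boundary, invariant under $x\mapsto-x$, which agrees with
\[
\big(\R\times(0;1)\big)\cup\big((-\ell/2;\ell/2)\times[1;+\infty)\big)
\]
outside the ball of centre $0$ and radius $d$. Fix $h>\max(1,d,\ell)$ and put $\Om_L:=\Om_\infty\cap\{y<L\}$ for $L>h$ (Figure \ref{Geometry}). Throughout, $k\in(0;\pi)$, $\ell\in(0;2\pi/k)$ and $\ell\ne\pi/k$. For $L\in(h;+\infty]$ we consider the problem
\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta v+k^2v&=&0&\mbox{ in }\Om_L\\[2pt]
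\partial_nv&=&0&\mbox{ on }\partial\Om_L.
\end{array}
\end{equation}
Solutions are weak solutions, of class $\mH^1$ on bounded parts of $\Om_L$ and bounded at infinity. A \textit{trapped mode} is a non zero solution in $\mH^1(\Om_L)$. The words even and odd refer to the variable $x$, and dots stand for terms which decay exponentially at spatial infinity.

For finite $L$, the scattering coefficients are defined by a solution such that
\begin{equation}\label{Scat}
v=e^{ikx}+\rcoef\,e^{-ikx}+\dots\quad(x\to-\infty),\qquad v=\tcoef\,e^{ikx}+\dots\quad(x\to+\infty).
\end{equation}
They are unique, because Green's formula applied to the difference of two such solutions gives $|\rcoef-\rcoef'|^2+|\tcoef-\tcoef'|^2=0$.

\medskip\noindent
The assumptions concern $\Om_\infty$. For each parity, its branch carries at most one pair of propagating waves $e^{\pm i\kappa y}\phi(x)$:
\[
\begin{array}{ll}
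\mbox{even:}&\kappa=k,\quad\phi=1;\\[2pt]
\mbox{odd, }\ell<\pi/k:&\mbox{none};\\[2pt]
\mbox{odd, }\ell>\pi/k:&\kappa=\alpha:=\sqrt{k^2-(\pi/\ell)^2},\quad\phi(x)=\sin(\pi x/\ell).
\end{array}
\]
In the first and third cases, the scattering solution of that parity in $\Om_\infty$ has the form
\begin{equation}\label{ScatLim}
v_\infty=e^{ikx}+r\,e^{-ikx}+\dots\quad(x\to-\infty),\qquad v_\infty=\tau\,e^{i\kappa y}\phi(x)+\dots\quad(y\to+\infty).
\end{equation}
The coupling coefficient $\tau$ is denoted $t_\infty$ in the even case and $T_\infty$ in the odd case. Up to positive normalising factors, these are the coefficients so named in \cite{CNP}. Even and odd solutions correspond by restriction to $x<0$ to the Neumann and mixed half-waveguide problems of \cite{CNP}. In particular, $\Om_\infty$ has no trapped mode if and only if neither of these two limit problems has one.

\medskip\noindent
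We identify $\Cplx$ with $\R^2$, whose scalar product is $\langle p,q\rangle:=\re(p\overline q)$, and we write $M(p)$ for the action of a real $2\times2$ matrix $M$ on $p\in\Cplx$. A \textit{standing wave} is a real-valued solution $u$ of (\ref{Pb}) which is even or odd. Its \textit{amplitude} is the number $p\in\Cplx$ such that
\begin{equation}\label{Amplitude}
u=\langle p,e^{ikx}\rangle+\dots=\tfrac12\,(\overline p\,e^{ikx}+p\,e^{-ikx})+\dots\qquad(x\to-\infty).
\end{equation}
Suppose that, for a finite $L$, we have an even standing wave $u$ and an odd one $U$, with non zero amplitudes $p$ and $q$. By parity, $v=u/\overline p+U/\overline q$ satisfies (\ref{Scat}) with
\begin{equation}\label{Formulas}
\rcoef=\frac12\Big(\frac{p}{\overline p}+\frac{q}{\overline q}\Big)=\frac{\langle p,q\rangle}{\overline p\,\overline q},\qquad\quad
\tcoef=\frac12\Big(\frac{p}{\overline p}-\frac{q}{\overline q}\Big)=\frac{i\,\langle p,iq\rangle}{\overline p\,\overline q}.
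\end{equation}
Thus we have to cancel the real number $\langle p,\sigma q\rangle$, with $\sigma=1$ for non reflectivity and $\sigma=i$ for perfect reflectivity.

\section{Behaviour of the standing waves as $L\to+\infty$}\label{Standing}

In this section the parity is fixed, the function spaces are real, and $\Om_\infty$ is assumed to have no trapped mode.

\subsection{Reduction to a fixed bounded domain}

Set $D:=\Om_\infty\cap\{|x|<h,\ y<h\}$ and let $\mX$ be the subspace of $\mH^1(D)$ of the chosen parity. The three straight arms of $\Om_L$ are attached to $D$ along three cuts, whose union we call $\Gamma$. The functions of $\mL^2(\Gamma)$ of the chosen parity have an orthonormal basis $(\varphi_j)$ of transverse modes, with $-\varphi_j''=\mu_j^2\varphi_j$ and $\mu_j\ge0$. Up to normalisation they are, for $n\ge0$:
\begin{itemize}
\item $\cos(n\pi y)$ on the left cut, extended to the right cut by parity;
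\item $\cos(2n\pi x/\ell)$ (even case) or $\sin((2n+1)\pi x/\ell)$ (odd case) on the top cut.
\end{itemize}
Each of them is zero on the rest of $\Gamma$. The set $\cP:=\{j\,|\,\mu_j<k\}$ of propagating modes has $m\in\{1,2\}$ elements: the piston mode of the leads, and the mode $\phi$ of the branch when it exists. For $j\in\cP$ put $k_j:=(k^2-\mu_j^2)^{1/2}$, and for $j\notin\cP$ put $\beta_j:=(\mu_j^2-k^2)^{1/2}>0$. Let $\cE$ be the set of the $j\notin\cP$ which belong to the top cut. For $u\in\mX$, the coefficients $u_j:=\int_\Gamma u\varphi_j$ satisfy the usual $\mH^{1/2}$ trace inequality
\begin{equation}\label{Trace}
\sum_{j\notin\cP}\beta_j\,u_j^2\le C\,\|u\|_{\mX}^2.
\end{equation}

Given $z=(u,g)\in\mX\times\R^m$, with $g=(g_j)_{j\in\cP}$, we extend $u$ to the arms by $\sum_jf_j(s)\varphi_j$. Here $s$ is the distance to the cut and
\begin{equation}\label{Extension}
f_j(s)=\begin{array}{|ll}
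u_j\cos(k_js)+g_j\sin(k_js)/k_j&\mbox{ if }j\in\cP,\\[3pt]
u_j\cosh(\beta_j(L-h-s))/\cosh(\beta_j(L-h))&\mbox{ if }j\in\cE\mbox{ and }L<+\infty,\\[3pt]
u_j\,e^{-\beta_js}&\mbox{ otherwise.}
\end{array}
\end{equation}
By (\ref{Trace}), the evanescent part converges in $\mH^1$. The propagating part reads
\[
\langle p,e^{ikx}\rangle\ \mbox{ in the left lead},\qquad\langle b,e^{i\kappa y}\rangle\,\phi(x)\ \mbox{ in the branch (if $m=2$)}.
\]
Each of the amplitudes $p,b\in\Cplx$ is the image of the corresponding pair $(u_j,g_j)$ under an invertible real-linear map independent of $L$.

The extension has the same trace as $u$ on $\Gamma$. It satisfies (\ref{Pb}) in the arms, with one exception: \textit{the propagating mode of the branch is not yet required to satisfy the Neumann condition at $y=L$.} The remaining requirements are the equation in $D$, the condition on its walls and the continuity of the normal derivative across $\Gamma$. By Green's formula they amount to
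\begin{equation}\label{Green}
\int_D(\nabla u\cdot\nabla w-k^2uw)=\sum_jf_j'(0)\,w_j\qquad\forall w\in\mX,
\end{equation}
since test functions of the other parity give no condition. Define the symmetric form
\[
a(u,w):=\int_D(\nabla u\cdot\nabla w-k^2uw)+\sum_{j\notin\cP}\beta_j\,u_jw_j
\]
and the bounded operators $A:\mX\times\R^m\to\mX$ and $E(L):\mX\to\mX$ by
\[
(Az,w)_{\mX}=a(u,w)-\sum_{j\in\cP}g_jw_j,\qquad
(E(L)u,w)_{\mX}=\sum_{j\in\cE}\big(1-\tanh(\beta_j(L-h))\big)\,\beta_j\,u_jw_j.
\]
With the conventions $E(L)z:=E(L)u$ and $E(\infty):=0$, equation (\ref{Green}) is
\begin{equation}\label{Reduced}
Az=E(L)z.
\end{equation}
In particular, by separation of variables in the arms, $\ker A$ corresponds exactly to the standing waves in $\Om_\infty$ of the chosen parity. By (\ref{Trace}), $E(L)$ is continuous in $L$ for the operator norm, and
\begin{equation}\label{Small}
\|E(L)\|\le2C\,e^{-2\beta(L-h)},\qquad\beta:=\min_{j\in\cE}\beta_j.
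\end{equation}

\subsection{Solution of the reduced problem}\label{Solution}

By Rellich's theorem, $a$ is a compact perturbation of a coercive form. Its operator on $\mX$ is therefore Fredholm of index $0$. Since $A$ has $m$ additional scalar unknowns, it is Fredholm of index $m$. If $w$ is orthogonal to the range of $A$, then $a(\cdot,w)=0$ and $w_j=0$ for $j\in\cP$. So $(w,0)$ belongs to $\ker A$ and has no propagating part, and $w=0$ because there is no trapped mode. Hence $A$ is onto, it has a bounded right inverse $G$, and $\dim\ker A=m$. We identify $\ker A$ with $\R^m$.

For $L$ large, (\ref{Small}) gives $\|GE(L)\|<1$. For $z\in\ker A$ we set
\begin{equation}\label{Series}
z(L):=\sum_{n\ge0}(GE(L))^n\,z.
\end{equation}
Applying $A$ to the identity $z(L)=z+GE(L)z(L)$ shows that $z(L)$ solves (\ref{Reduced}). Let $P_Lz$ and, if $m=2$, $B_Lz$ be its amplitudes $p$ and $b$. The real $2\times m$ matrices $P_L$, $B_L$ are continuous in $L$ and tend to $P_\infty$, $B_\infty$ as $L\to+\infty$. The absence of trapped modes gives
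\begin{equation}\label{Injective}
\ker P_\infty=\{0\}\ \mbox{ if }m=1,\qquad\quad\ker P_\infty\cap\ker B_\infty=\{0\}\ \mbox{ if }m=2.
\end{equation}

Finally, take two solutions $(u,g)$, $(\tilde u,\tilde g)$ of (\ref{Reduced}). Test the first equation with $\tilde u$, the second with $u$, and subtract. As $a$ and $E(L)$ are symmetric, we get $\sum_{j\in\cP}(u_j\tilde g_j-\tilde u_jg_j)=0$. When $m=2$, the two terms of this sum are fixed non zero multiples of $\det(p,\tilde p)$ and $\det(b,\tilde b)$. Thus there is a constant $c\ne0$ such that
\begin{equation}\label{Wronskian}
\det P_L=c\,\det B_L\qquad\mbox{for $L$ large and for $L=+\infty$.}
\end{equation}

\subsection{Closing the branch}\label{Closing}

If $m=1$, no condition has been left out. For a fixed non zero $z\in\ker A$, the extension of $z(L)$ is a standing wave in $\Om_L$. Its amplitude $P_Lz$ tends to $P_\infty z$, which is not zero by (\ref{Injective}).

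Now let $m=2$ and $\tau\ne0$. By (\ref{ScatLim}), the real and imaginary parts of $v_\infty/\tau$ are standing waves in $\Om_\infty$ with $b=1$ and $b=i$. So $B_\infty$ is invertible, and by (\ref{Wronskian}) so is $P_\infty$. For $L$ large we may then choose $z$ such that
\begin{equation}\label{TwoByTwo}
B_Lz=e^{i\kappa L}.
\end{equation}
The propagating part of $z(L)$ in the branch is now $\cos(\kappa(y-L))\,\phi(x)$, which satisfies the Neumann condition at $y=L$. We have therefore an exact standing wave in $\Om_L$, of amplitude $P_LB_L^{-1}(e^{i\kappa L})$. With $M:=P_\infty B_\infty^{-1}$, this proves the following statement.

\begin{proposition}\label{Waves}
Assume that $\Om_\infty$ has no trapped mode, and fix a parity for which either $m=1$, or $m=2$ and $\tau\ne0$. For $L$ large there is a standing wave of that parity in $\Om_L$ whose amplitude $p(L)$ is non zero, continuous in $L$, and behaves as follows when $L\to+\infty$:\\[3pt]
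$i)$ if $m=1$, then $p(L)$ has a non zero limit;\\[3pt]
$ii)$ if $m=2$, then $p(L)=M(e^{i\kappa L})+o(1)$ for some invertible real matrix $M$.
\end{proposition}

\section{Zero reflection and zero transmission for thin branches}\label{Thin}

\begin{proposition}\label{ThinBranch}
Let $\ell\in(0;\pi/k)$. Suppose that $t_\infty\ne0$ and that $\Om_\infty$ has no trapped mode.\\[3pt]
$i)$ (\textsc{non reflectivity}) We have $\rcoef=0$ along an increasing sequence of lengths $(L_n)$ such that $L_{n+1}-L_n\to\pi/k$.\\[3pt]
$ii)$ (\textsc{perfect reflectivity}) We have $\tcoef=0$ along an increasing sequence of lengths $(L'_n)$ such that $L'_{n+1}-L'_n\to\pi/k$.
\end{proposition}

\begin{proof}
Proposition \ref{Waves} provides an even standing wave of amplitude $p(L)=M(e^{ikL})+o(1)$ and an odd one of amplitude $q(L)\to q_\infty\ne0$. Let $\sigma\in\{1,i\}$. Since $M$ is invertible, $M^{\top}(\sigma q_\infty)=\rho\,e^{i\theta}$ with $\rho>0$ and $\theta\in\R$. Hence
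\[
\langle p(L),\sigma q(L)\rangle=\rho\cos(kL-\theta)+o(1).
\]
For $n$ large, this continuous function has opposite signs at $(\theta+n\pi)/k$ and $(\theta+(n+1)\pi)/k$. Choose a zero $L_n$ between these two points. Then $\cos(kL_n-\theta)\to0$, so that
\[
kL_n=\theta+(n+1/2)\pi+o(1).
\]
By (\ref{Formulas}), the choice $\sigma=1$ gives $i)$ and the choice $\sigma=i$ gives $ii)$.
\end{proof}

\section{Zero reflection and zero transmission for larger branches}\label{Wide}

When $\ell>\pi/k$, both amplitudes may oscillate. What matters is that their frequencies differ.

\begin{proposition}\label{WideBranch}
Let $\ell\in(\pi/k;2\pi/k)$. Suppose that $t_\infty\ne0$ or $T_\infty\ne0$, and that $\Om_\infty$ has no trapped mode.\\[3pt]
$i)$ (\textsc{non reflectivity}) We have $\rcoef=0$ along a sequence of lengths increasing to $+\infty$.\\[3pt]
$ii)$ (\textsc{perfect reflectivity}) We have $\tcoef=0$ along a sequence of lengths increasing to $+\infty$.
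\end{proposition}

\begin{proof}
Suppose first that $t_\infty\ne0$. For $L$ large there are an even and an odd standing wave with continuous non zero amplitudes
\[
p(L)=M(e^{ikL})+o(1),\qquad q(L)=M'(e^{i\nu L})+o(1),
\]
where $M$ is invertible, $\nu\in\{0,\alpha\}$ and $M'(e^{i\nu L})\not\equiv0$. This follows from Proposition \ref{Waves}, together with Proposition \ref{Uncoupled} of the Appendix if $T_\infty=0$. For $\sigma\in\{1,i\}$ we obtain
\[
f(L):=\langle p(L),\sigma q(L)\rangle=\re\big(e^{-ikL}W(L)\big)+o(1),\qquad W(L):=M^{\top}\big(\sigma M'(e^{i\nu L})\big),
\]
and consequently
\[
2f(L)^2=|W(L)|^2+\re\big(e^{-2ikL}W(L)^2\big)+o(1).
\]
The function $W$ is a linear combination of $e^{\pm i\nu L}$ which is not identically zero. Let $\Av$ denote the limit of the average over $[\Lambda;2\Lambda]$ as $\Lambda\to+\infty$. Since $k\notin\{0,\pm\nu\}$, the two real parts above contain only non zero frequencies. Thus
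\[
\Av f=0,\qquad\Av f^2=\tfrac12\Av|W|^2>0.
\]
If $f$ had no zero on some half-line, it would be bounded and of constant sign there, and we would get $\Av f^2\le\sup|f|\,|\Av f|=0$. So $f$ has arbitrarily large zeros, and (\ref{Formulas}) gives $i)$ and $ii)$.

If $T_\infty\ne0$, we write $f=\langle q,\overline\sigma p\rangle$ and exchange the roles of $(p,k)$ and $(q,\alpha)$. This is allowed because we only used that $k$ and $\alpha$ are positive and distinct.
\end{proof}

\section{Concluding remarks}\label{Conclusion}

In the scattering problem, the propagating mode travels up and down the branch, so the effect of the end wall does not fade as $L\to+\infty$. This is what makes a uniform stability estimate delicate. Here that mode meets the wall only in (\ref{TwoByTwo}), after all the infinite dimensional work has been done. Moreover, by (\ref{Small}) and (\ref{Series}), the remainders in Proposition \ref{Waves} are $O(e^{-2\beta L})$. The gaps in Proposition \ref{ThinBranch} therefore approach $\pi/k$ exponentially fast, as observed in \cite{CNP}. We have not discussed the procedure proposed in \cite[\S6]{CNP} to reach $\tcoef=1$ with three branches, which is not formulated there as a theorem.

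\appendix
\section*{Appendix}
\refstepcounter{section}

We prove two statements. The first is needed only in Proposition \ref{WideBranch}, when one of $t_\infty$, $T_\infty$ vanishes. The second is a complement which is not used above.

When $\tau=0$, it is stated without proof in \cite{CNP} that the corresponding half-waveguide reflection coefficient converges. We do not rely on this, since the evanescent modes might restore a weak coupling for finite $L$. Instead we show that they do so either for all large $L$ or for no large $L$.

\begin{proposition}\label{Uncoupled}
Assume that $\Om_\infty$ has no trapped mode, and fix a parity for which $m=2$. Whatever the value of $\tau$, for $L$ large there is a standing wave of that parity in $\Om_L$ with continuous non zero amplitude $p(L)=M(e^{i\nu L})+o(1)$. Here $M$ is a real matrix, $\nu\in\{0,\kappa\}$ and $M(e^{i\nu L})\not\equiv0$.
\end{proposition}

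\begin{proof}
Call \textit{exponential series} a scalar or operator valued sum $F(L)=\sum_nF_ne^{-\lambda_nL}$, with real exponents $\lambda_0<\lambda_1<\dots\to+\infty$, which converges absolutely for $L$ large. If $F_n$ is the first non zero coefficient, then $e^{\lambda_nL}F(L)\to F_n$ by dominated convergence. Sums and products of exponential series are exponential series. So is $\sum_{r\ge0}F^r$ when $F(L)\to0$. Indeed, the exponents present in $F$ are then at least some $\lambda>0$, those of $F^r$ are at least $r\lambda$, and $\sum_n\|F_n\|e^{-\lambda_nL}<1$ for $L$ large.

For $t>0$ we have $1-\tanh t=2\sum_{n\ge1}(-1)^{n-1}e^{-2nt}$. With (\ref{Trace}) and the linear growth of the $\beta_j$, this shows that $E(L)$ is an exponential series. By (\ref{Series}), so is $\det B_L$. Hence $\det B_L$ is either non zero for all large $L$ or zero for all large $L$.

Set $M_L:=P_L\adj B_L$, where $\adj$ denotes the adjugate matrix. We claim that $M_\infty\ne0$. By (\ref{Wronskian}), $P_\infty$ and $B_\infty$ are either both invertible, and the claim is clear, or both singular. In the latter case (\ref{Injective}) forces $B_\infty\ne0$. Then $\adj B_\infty$ is non zero and has its range in $\ker B_\infty$, on which $P_\infty$ is injective. This proves the claim.

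For $\eta\in\Cplx$ and $z=(\adj B_L)(\eta)$, the solution $z(L)$ of (\ref{Reduced}) has the amplitudes
\[
p=M_L(\eta),\qquad b=(\det B_L)\,\eta.
\]
It defines a standing wave in $\Om_L$ as soon as $b$ is a real multiple of $e^{i\kappa L}$. If $\det B_L\ne0$ for $L$ large, take $\eta=e^{i\kappa L}$. Then $p(L)\ne0$ because $M_L$ is invertible by (\ref{Wronskian}), and the statement holds with $\nu=\kappa$ and $M=M_\infty$. If $\det B_L=0$ for $L$ large, take a constant $\eta$ with $M_\infty(\eta)\ne0$. Then $b=0$ and $p(L)$ has a non zero limit, so the statement holds with $\nu=0$.
\end{proof}

\begin{proposition}\label{NoAssumption}
Propositions \ref{ThinBranch} and \ref{WideBranch} remain true when $\Om_\infty$ has trapped modes.
\end{proposition}

\begin{proof}
Fix a parity. Let $N\subset\mX$ be the space spanned by the restrictions of the real trapped modes of that parity. The argument of \S\ref{Solution} shows that $N$ is finite dimensional, that the range of $A$ is $N^\perp$, and that $\dim\ker A=m+\dim N$. We replace $\ker A$ by a complement of $N\times\{0\}$ in it, which restores the dimension $m$ and property (\ref{Injective}). We take a bounded operator $G$ such that $AG=\mathrm{Id}$ on $N^\perp$.

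The non negative form $(E(L)\,\cdot,\cdot)_{\mX}$ is positive definite on $N$. Indeed, if it vanishes at $\psi\in N$, then the extension of $\psi$ to $\Om_\infty$ is zero for $y>h$, hence everywhere by analyticity. So for $u\in\mX$ there is a unique $\Pi u\in u+N$ which is orthogonal to $N$ for this form. The operator $\tilde E(L):=E(L)\Pi$ has its range in $N^\perp$ and satisfies $(\tilde E(L)u,w)_{\mX}=(E(L)\Pi u,\Pi w)_{\mX}$. Thus $0\le\tilde E(L)\le E(L)$, and $\tilde E$ obeys (\ref{Small}).

A non zero scalar exponential series can be written $c\,e^{-\lambda L}(1-F(L))$ with $F(L)\to0$, so its reciprocal is an exponential series. Cramer's rule, applied to the finite linear system defining $\Pi u-u$, then shows that $\tilde E(L)$ is an exponential series. In particular it is continuous for $L$ large.

Now define $z(L)=(u,g)$ by (\ref{Series}) with $\tilde E$ in place of $E$. Then $A(\Pi u,g)=A(u,g)=E(L)\Pi u$. So $(\Pi u,g)$ solves (\ref{Reduced}), and it has the same amplitudes as $z(L)$. The resulting matrices $P_L$, $B_L$ have all the properties used in \S\ref{Closing} and in Proposition \ref{Uncoupled}, and the rest of the proofs is unchanged.
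\end{proof}

\end{document}
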